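\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\SFH}{\mathit{SFH}}
\newcommand{\ovG}{\overline{\Gamma}}

\begin{document}
\title{L-space links are ribbon concordance minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every L-space link in $S^3$ is minimal with respect to ribbon concordance, answering a question of Dunkerley. The proof rests on a substitute for fiberedness: the group of a non-split L-space link maps, with free kernel, onto the product of a free abelian group and the group of a proper sublink. We also show that these link groups are residually rationally solvable.
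\end{abstract}
\maketitle

\section{Introduction}

Heegaard Floer homology imposes strong restrictions on a knot in $S^3$ with a positive L-space surgery. The knot Floer complex of such a knot can be read off from its Alexander polynomial \cite{OSlens}, and the knot is fibered \cite{Gh,Ni} and strongly quasipositive \cite{He}. A link is an \textbf{L-space link} if all its sufficiently large integral surgeries are L-spaces. Examples include all algebraic links \cite{GN}, the Whitehead link and the Borromean rings \cite{Liu}. The topology of these links is much less understood than in the case of knots. In particular, they need not be fibered or strongly quasipositive \cite{Liu,CL}.

For oriented links we write $L_0\leq L$ if there is a \textbf{ribbon concordance} from $L_0$ to $L$. This is a disjoint union of smooth annuli in $S^3\times[0,1]$, joining the components of $L_0\times\{0\}$ to those of $L\times\{1\}$, on which the height function has no local maxima. Gordon \cite{Go} introduced this relation, and it is a partial order by work of Agol \cite{Ag} for knots and of Dunkerley \cite{Du} for links. Gordon showed that torus knots are minimal, and the same holds for all L-space knots by work of Baker \cite{Ba}; see also \cite{BG}. Dunkerley proved minimality for fibered strongly quasipositive links, which include the special L-space links of \cite{CL}, and for most twisted Whitehead links. Daniels \cite{Da} proved it for a closed braid together with its axis. In \cite[Question 7.1]{Du} it is asked whether every L-space link is minimal. We show that this is the case.

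\begin{thm}\label{thm:main}
If $L$ is an L-space link and $L_0\leq L$, then $L_0$ is isotopic to $L$.
\end{thm}

For an L-space knot one can follow Gordon: the group of the infinite cyclic cover is free, so Stallings' theorem reduces the problem to a comparison of Alexander modules. The first half of the paper finds a cover that can play the same role for links.

\begin{thm}\label{thm:free}
Let $L$ be a non-split L-space link. There is a proper sublink $L'$, either empty or non-split, such that the homomorphism
\[\rho\colon \pi_1(S^3-L)\longrightarrow \pi_1(S^3-L')\times \Z^m\]
has free kernel. Here the first factor of $\rho$ is induced by inclusion, and the second records the linking numbers with the $m$ components of $L-L'$.
\end{thm}

To prove this we follow the L-space condition down a sutured hierarchy, combining Gabai's hierarchies relative to boundary tori \cite{Ga2} with the decomposition formula of Juh\'asz \cite{Ju2}. The second half of the paper is algebraic. It begins with the following consequence of the hierarchy.

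\begin{cor}\label{cor:solv}
The group of a non-split L-space link has a finite subnormal series with free quotients, and its rational derived series has trivial intersection.
\end{cor}

We then lift a ribbon concordance to the cover defined by $\rho$. By induction the concordance of the sublink is trivial on fundamental groups, and the Thurston norms at the two ends agree. These two facts force the lifted cobordism to be a rational homology cobordism, and Theorem~\ref{thm:main} follows.

\section{A decomposition principle}\label{sec:dec}

Let $L=K_1\cup\dots\cup K_n$ be an oriented link with exterior $X$. Write $T_j=\partial\nu(K_j)$, let $\mu_j,\lambda_j\subset T_j$ be a meridian and a longitude, and let $a_j\in H^1(X;\Z)$ be the linking number with $K_j$. Each $T_j$ carries two meridional sutures. Floer homology is taken over $\F=\Z/2\Z$, and our terminology for sutured manifolds is that of \cite{Ga2,Ju2}. We call a decomposition \textbf{admissible} if its surface is groomed and has no closed components, and the resulting sutured manifold is taut.

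We use three facts about a balanced sutured manifold $N$. If $N$ is taut then $\SFH(N)\neq0$ \cite{Ju2}. The converse holds for irreducible $N$ \cite{Ju1}. If $N$ is taut and $\dim \SFH(N)=1$, then $N$ is a product \cite{Ju2,Ni}.

\begin{defi}
A \textbf{marked sutured manifold} $(N,J)$ is a balanced sutured manifold $N\subset S^3$, possibly disconnected, together with a set $J\subset\{1,\dots,n\}$ such that:
\begin{itemize}
\item for $j\in J$ we have $N\cap\nu(K_j)=T_j$, and $T_j$ carries its two meridional sutures;
\item each component of $N$ has a boundary component other than these tori.
\end{itemize}
For $I\subset J$ we write $N^I=N\cup\bigcup_{i\in I}\nu(K_i)$.
\end{defi}

Consider the Noetherian ring
\[\RR_J=\F[[u_j : j\in J]]\,[U_j,V_j : j\in J]\,/\,(U_jV_j-u_j).\]
Take an admissible Heegaard diagram for $N$, and cap the two boundary circles belonging to each marked torus $T_j$ by disks with basepoints $w_j,z_j$. Counting holomorphic disks with weight $\prod_jU_j^{n_{w_j}}V_j^{n_{z_j}}$ gives a finitely generated free complex $\CC(N,J)$ over $\RR_J$. This is the minus link Floer complex of the link $\bigcup_{j\in J}K_j$ in the sutured manifold $N^J$, see \cite{OSlink,AE}. We denote its homology by $\HH(N,J)$.

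The complex is graded by $\Spinc(N)$, an affine space over $H_1(N)$, with $\deg V_j=\mu_j=-\deg U_j$. For $J'\subset J$ we obtain $\CC(N,J')$ by setting $U_j=V_j=0$ for $j\in J-J'$. In particular $\HH(N,\emptyset)=\SFH(N)$. A finitely generated free graded complex over $\RR_J$ is acyclic if and only if its reduction modulo all the variables is acyclic. One direction follows by tensoring with a Koszul complex, and the other by cancelling unit entries of the differential.

The \textbf{support} of a graded module is the set of degrees in which it is non-zero. A homomorphism $\Psi\colon H_1(N)\to\Z^r$ defines a relative grading, which we order lexicographically. If $\Psi$ attains a maximum on the support, the sum of the pieces where it is attained is the \textbf{top part} with respect to $\Psi$.

\begin{defi}
The module $\HH(N,J)$, or a graded subspace of it, is \textbf{slim} if it has dimension at most one over $\F$ in each degree of the relative $\Z^J$-grading defined by $(a_j)_{j\in J}$.
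\end{defi}

The aim of this section is to show that slimness can be carried through a decomposition, even one that cuts some of the marked tori.

\begin{prop}\label{prop:cut}
Let $(N,J)$ be taut, and let $\psi_0\in H^1(N;\Z)$ be a non-zero class with $\psi_0(\mu_j)=0$ for all $j\in J$. Suppose that the top part of $\HH(N,J)$ with respect to $\psi_0$ is slim. Then there are a subset $J'\subset J$ and an admissible decomposition $N\rightsquigarrow N'$, along a surface disjoint from $T_j$ for $j\in J'$, such that $\HH(N',J')$ is slim. If $\psi_0(\lambda_j)\neq 0$ for some $j\in J$, then $J'\neq J$.
\end{prop}

The proof uses three properties of the complexes and some of Gabai's theory.

\begin{lem}\label{lem:koszul}
Let $J'\subset J$, and suppose that $\Psi(\mu_j)\neq0$ for all $j\in J-J'$. If $\HH(N,J)$ has a top part with respect to $\Psi$, then so does $\HH(N,J')$, and the two are isomorphic up to a grading shift.
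\end{lem}
\begin{proof}
The complex $\CC(N,J')$ is quasi-isomorphic to the tensor product of $\CC(N,J)$ with the Koszul complex of the regular sequence $(U_j,V_j)_{j\in J-J'}$. Hence it is filtered by shifted copies of $\CC(N,J)$. Each $j$ contributes one of the four shifts $\mu_j,0,0,-\mu_j$, so exactly one copy has the largest shift. Only this copy has homology in the highest $\Psi$-degree that occurs.
\end{proof}

\begin{lem}\label{lem:fill}
Let $j\in J$.
\begin{enumerate}
\item If $\HH(N,J)$ is slim, then so is $\HH(N^{\{j\}},J-\{j\})$.
\item If $a_j$ is unbounded on the support of $\HH(N,J)$, then $\HH(N^{\{j\}},J-\{j\})\neq0$.
\item There is a sign $\varepsilon$ with the following property. If $\s$ is in the support and $a_j(\s)\gg0$, then the support meets $\s+\varepsilon\lambda_j+\Z\mu_j$. If instead $a_j(\s)\ll0$, then it meets $\s-\varepsilon\lambda_j+\Z\mu_j$.
\end{enumerate}
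\end{lem}
\begin{proof}
Setting $V_j=1$ forgets $z_j$ and leaves a diagram for $(N^{\{j\}},J-\{j\})$ with one free basepoint $w_j$. We may place this basepoint next to the boundary. By the stabilization formula \cite[Section 6]{OSlink}, the resulting complex is the cone of $u_j$ acting on $\CC(N^{\{j\}},J-\{j\})[[u_j]]$, which is equivalent to $\CC(N^{\{j\}},J-\{j\})$. The same holds for $U_j=1$. As usual, the $\Spinc$ gradings defined by $w_j$ and $z_j$ differ by the class $\pm\lambda_j$ of the knot.

Thus both $V_j^{-1}\HH(N,J)$ and $U_j^{-1}\HH(N,J)$, taken in a fixed $a_j$-degree, are copies of $\HH(N^{\{j\}},J-\{j\})$, with gradings differing by $\pm\lambda_j$ modulo $\mu_j$. A direct limit of spaces of dimension at most one has dimension at most one, which gives (1). The $V_j$-power torsion of $\HH(N,J)$ is finitely generated, so $a_j$ is bounded above on its support. Hence elements with $a_j\gg0$ survive inverting $V_j$. Likewise, elements with $a_j\ll0$ survive inverting $U_j$. This gives (2) and (3).
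\end{proof}

\begin{lem}\label{lem:juhasz}
Let $N\rightsquigarrow N'$ be an admissible decomposition along a surface $S$ disjoint from $T_j$ for $j\in J$, and let $\psi$ be dual to $S$, with a suitable sign convention. Then $\HH(N',J)$ is isomorphic to the top part of $\HH(N,J)$ with respect to $\psi$. The isomorphism respects relative gradings via the map $H_1(N')\to H_1(N)$.
\end{lem}
\begin{proof}
For $J=\emptyset$ this is the decomposition theorem of Juh\'asz \cite[Theorem 1.3]{Ju2}, together with the adjunction inequality and the grading statement in \cite[Sections 4 and 5]{Ju3}. We deduce the general case from it.

By \cite[Lemma 4.5]{Ju2} we may assume that each component of $\partial S$ meets the sutures. Then $N$ is obtained from $N'$ by attaching contact 1- and 2-handles away from the marked tori. By \cite[Theorem 1.3]{HKM} and \cite{JZ}, and up to the usual reversal of orientations, the composite of the handle maps induces the inclusion of $\SFH(N')$ as the top part of $\SFH(N)$.

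These maps are defined over $\RR_J$ by the same formulas. A 1-handle adds a band to the boundary of the Heegaard surface and does not change the complex. A 2-handle adds a band and curves $\alpha_0,\beta_0$ meeting in the band at one point $c$, and the map is $\mathbf{x}\mapsto\mathbf{x}\times c$. Two opposite quadrants at $c$ touch the boundary of the surface, and the other two are incoming. So a non-negative domain starting at $\mathbf{x}\times c$ vanishes around $c$, has no boundary on $\alpha_0\cup\beta_0$, and is a domain of the old diagram. This argument does not involve the multiplicities at $w_j,z_j$.

The variables of $\RR_J$ have $\psi$-degree zero, so $\CC(N,J)$ splits as a sum over the values of $\psi$. We have obtained a chain map from $\CC(N',J)$ to one summand, and it is a quasi-isomorphism modulo the variables. Its cone is therefore acyclic. The summands with larger $\psi$ are acyclic for the same reason, while $\HH(N',J)\neq0$ because $N'$ is taut.
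\end{proof}

\begin{prop}[Gabai]\label{prop:gabai}
Let $(N,J)$ be a marked sutured manifold.
\begin{enumerate}
\item If $N$ is taut, every non-zero $\psi\in H^1(N;\Z)$ that vanishes on the marked tori is dual to a surface disjoint from them which gives an admissible decomposition.
\item If $N$ is taut, there is a finite sequence of admissible decompositions, along surfaces disjoint from the marked tori, after which no non-zero class in $H^1$ vanishes on all the marked tori.
\item If $N\rightsquigarrow N'$ is admissible, then $N$ is taut and the surface is incompressible.
\end{enumerate}
\end{prop}

To apply Gabai's results, regard the marked tori as toral sutures. A decomposing surface meets such a torus in coherently oriented curves, so it misses the torus if its class vanishes there. Part (1) is then \cite[Theorem 3.13]{Ga1}, in the form of \cite[Lemma 0.7]{Ga2}. Part (3) is \cite[Lemma 3.5]{Ga1}, together with the fact that the two copies of a groomed surface are $\pi_1$-injective in $R_\pm(N')$. Part (2) is the complexity argument of \cite[Theorem 4.2]{Ga1} applied to classes vanishing on the tori; see the proof of \cite[Theorem 1.8]{Ga2}, and \cite[Theorem 4.19]{Sch}. Closed components of the surfaces can be discarded: they are dual to zero since $N\subset S^3$, and tautness is preserved by \cite[Lemma 3.5]{Ga1}.

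\begin{proof}[Proof of Proposition~\ref{prop:cut}]
Let $Z$ be the support of $\HH(N,J)$. We construct a sequence $\Psi=(\psi_0,\dots,\psi_p)$ which attains a maximum on $Z$, and in which each $\psi_i$ with $i\geq1$ has the form $\pm a_j$. The class $\psi_0$ takes finitely many values on $Z$, so we can start with $\Psi=(\psi_0)$.

Let $Z_\Psi\subset Z$ be the set where $\Psi$ is maximal, and suppose that some $j\in J$ has $\Psi(\mu_j)=0$ and $\Psi(\lambda_j)\neq0$. We claim that $a_j$ is bounded on $Z_\Psi$ on at least one side. Otherwise Lemma~\ref{lem:fill}(3) would give elements of $Z$ on which $\Psi$ takes the values $\max\Psi+\Psi(\lambda_j)$ and $\max\Psi-\Psi(\lambda_j)$, and one of these exceeds $\max\Psi$. So we can append to $\Psi$ whichever of $\pm a_j$ is bounded above on $Z_\Psi$, and continue.

Each index is used at most once, so the process stops. Let $J'$ be the set of unused indices. Then $\Psi$ vanishes on $T_j$ for $j\in J'$, while $\Psi(\mu_j)\neq 0$ for $j\in J-J'$. In particular $J'$ contains no $j$ with $\psi_0(\lambda_j)\neq0$.

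The classes $a_j$ with $j\in J-J'$ are constant on $Z_\Psi$. Hence the top part of $\HH(N,J)$ with respect to $\Psi$ has dimension at most one in each $\Z^{J'}$-degree. By Lemma~\ref{lem:koszul}, the top part of $\HH(N,J')$ is slim. As $\Psi$ takes finitely many values on the support of $\HH(N,J')$, this is also the top part with respect to the non-zero class $\psi=\sum_i M^{p-i}\psi_i$ for $M\gg0$. Now apply Proposition~\ref{prop:gabai}(1) and Lemma~\ref{lem:juhasz} to $(N,J')$ and $\psi$.
\end{proof}

\section{Free kernels from sutured hierarchies}\label{sec:free}

Now let $L$ be an L-space link. Every sublink of $L$ is again an L-space link \cite{Liu}. Let $\MM$ be the homology of the full link Floer complex $\mathcal{CFL}(L)$ over $\RR_{\{1,\dots,n\}}$. By the large surgery theorem \cite{MO}, each Alexander graded piece $\MM_s$ is a copy of $\F[[u]]$, on which every $u_j$ acts as $u$. The map $V_j\colon \MM_{s-e_j}\to\MM_s$ is multiplication by $u^{H(s-e_j)-H(s)}$, where $H$ is the $H$-function of $L$ and the exponent is $0$ or $1$. The $H$-function is a concordance invariant \cite{BoG}.

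\begin{lem}\label{lem:top}
The top part of $\HH(X,\{2,\dots,n\})$ with respect to $a_1$ is slim. It lies in Alexander grading $v=\max\{s_1 : H(s-e_1)>H(s)\}$. If $L$ is non-split and is not the unknot, then the Thurston norm of $a_1$ is $2v-1$.
\end{lem}
\begin{proof}
The map $V_1$ is injective on $\MM$, so $\mathcal{CFL}(L)/V_1$ has homology $\MM/V_1\MM$. This module has dimension $H(s-e_1)-H(s)\leq1$ in degree $s$. It is finitely generated, so its support is bounded above in $s_1$. The variable $U_1$ lowers $s_1$. Hence the exact sequence for the cone of $U_1$ identifies $\HH(X,\{2,\dots,n\})$ with $\MM/V_1\MM$ in all degrees with $s_1\geq v$. This proves the first two claims. Reducing modulo the remaining variables, $v$ is also the largest $a_1$-grading in the support of $\widehat{\mathit{HFL}}(L)$. The last claim now follows from \cite{OSnorm}.
\end{proof}

The same applies to each $a_j$. We will deduce Theorem~\ref{thm:free} from the following more precise statement.

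\begin{prop}\label{prop:hier}
Let $L$ be a non-split L-space link. There is a non-empty set $I\subset\{1,\dots,n\}$ such that $L'=\bigcup_{j\notin I}K_j$ is empty or non-split, and there are admissible decompositions
\[X=N_0\overset{S_1}{\rightsquigarrow}N_1\overset{S_2}{\rightsquigarrow}\cdots\overset{S_k}{\rightsquigarrow}N_k\]
with the properties below. Here $G=\pi_1(S^3-L')$, $\Pi=G\times\Z^I$, and $\rho\colon\pi_1(X)\to\Pi$ is the natural epimorphism.
\begin{enumerate}
\item $N_k$ is a product.
\item For $i<k$, the map $\rho$ is injective on the fundamental group of each component of $S_i$. The class dual to $S_i$ vanishes on every loop in $N_{i-1}$ that is killed by $\rho$.
\item Every loop in $N_{k-1}$ that is killed by $\rho$ is null-homologous in $N_{k-1}$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
All the surfaces are incompressible, so the groups of all the pieces embed in $\pi_1(X)$. Since $N_k$ is a product, its interval fibers assemble into a flow on $N_{k-1}$ transverse to $S_k$. After attaching open collars to $R_\pm(N_{k-1})$ this is a suspension flow, as in the usual construction of a depth one foliation \cite{Ga1}. So the infinite cyclic cover dual to $S_k$ is the product of a line and a surface without closed components. Thus each component of $N_{k-1}$ has free commutator subgroup. By (3), $\ker\rho$ meets its fundamental group in a free group.

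Suppose that $\ker\rho$ meets the group of each component of $N_i$ in a free group, where $0<i<k$. For a component $P$ of $N_{i-1}$, the group $\ker\rho\cap\pi_1(P)$ acts on the Bass--Serre tree dual to $S_i$. The vertex stabilizers are free, and the edge stabilizers are trivial by (2). So this group is free. By descending induction, $\ker\rho$ is free.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hier}]
We first build a sequence of marked manifolds $(N_i,J_i)$, with $J_0\supset J_1\supset\cdots$, in which $\HH(N_i,J_i)$ is slim for all $i\geq1$. Start from $N_0=X$ and $J_0=\{2,\dots,n\}$. This manifold is taut since $L$ is non-split. By Lemma~\ref{lem:top}, Proposition~\ref{prop:cut} applies with $\psi_0=a_1$ and produces $(N_1,J_1)$.

Suppose that we have reached $(N,J)$ with $J\neq\emptyset$. Perform the decompositions of Proposition~\ref{prop:gabai}(2), which preserve slimness by Lemma~\ref{lem:juhasz}. Consider a component of the result containing $r>0$ marked tori. It has a further boundary component, which is not a sphere by irreducibility. Its first Betti number therefore exceeds $r$, and there is a class $\psi_0\neq0$ vanishing on all marked meridians. This class cannot vanish on all marked longitudes as well. So Proposition~\ref{prop:cut} gives a further decomposition that makes $J$ smaller. After finitely many steps $J$ is empty, and then $\HH$ is finite dimensional.

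Let $k\geq1$ be the first index for which $\HH(N_k,J_k)$ is finite dimensional. This module is non-zero and slim. Lemma~\ref{lem:koszul} shows that the top part of $\SFH(N_k)$ with respect to $(a_j)_{j\in J_k}$ is one-dimensional. By Lemma~\ref{lem:juhasz}, $\SFH(N_k)$ is the top part of $\SFH(N_{k-1})$ with respect to the class dual to $S_k$, and the $a_j$ are defined on $N_{k-1}$. So a suitable combination $\theta$ of these classes has one-dimensional top part on $\SFH(N_{k-1})$. Replace $S_k$ by a surface dual to $\theta$ that gives an admissible decomposition (the empty surface if $\theta=0$). The new $N_k$ is taut with one-dimensional $\SFH$, so it is a product. This gives (1). If $k=1$ we take $I=\{1,\dots,n\}$; then $\rho$ is the abelianization, and (2) and (3) are immediate.

Assume $k\geq2$, and write $N=N_{k-1}$, $J=J_{k-1}$. The module $\HH(N,J)$ is slim and infinite dimensional, so some $a_j$ with $j\in J$ is unbounded on its support. By Lemma~\ref{lem:fill}, filling $T_j$ leaves a non-zero slim module. Repeating this as long as possible, we find a non-empty $I\subset J$ such that $\HH(N^I,J-I)$ is non-zero, slim and finite dimensional. By Lemma~\ref{lem:koszul}, $\SFH(N^I)$ is one-dimensional in some $\Spinc$ structure.

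It follows that $N^I$ is irreducible. Indeed, as $N^I\subset S^3$, a reducing sphere would have boundary components of $N^I$ on both sides. Then $N^I$ would have a diagram containing parallel curves $\alpha_0,\beta_0$ that meet in two points and miss all other curves, as in \cite[Proposition 9.15]{Ju1}. The Euler characteristic of $\SFH(N^I)$ would then vanish in every $\Spinc$ structure. Hence $N^I$ is taut.

The surfaces $S_1,\dots,S_{k-1}$ miss $T_j$ for $j\in I$, so they define decompositions
\[X^I=N_0^I\rightsquigarrow N_1^I\rightsquigarrow\cdots\rightsquigarrow N_{k-1}^I .\]
Working backwards with Proposition~\ref{prop:gabai}(3), all these manifolds are taut and all the surfaces are incompressible in them. In particular the exterior $X^I$ of $L'$ is irreducible, so $L'$ is non-split. Moreover the group of each component of $S_i$ or of $N_i^I$ embeds in $G$, for $i<k$. The class dual to $S_i$ extends over $N_{i-1}^I$, so (2) follows.

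Finally, a loop in $N$ that is killed by $\rho$ is null-homotopic in $N^I$. Its class in $H_1(N)$ is thus a combination of the meridians $\mu_j$ with $j\in I$. The coefficients are its linking numbers with the $K_j$, and these are zero. This proves (3).
\end{proof}

\section{Solvable covers}\label{sec:solv}

For a group $\Gamma$, let $\Gamma^{(i)}$ denote the rational derived series. Thus $\Gamma^{(0)}=\Gamma$, and $\Gamma^{(i+1)}$ is the kernel of $\Gamma^{(i)}\to H_1(\Gamma^{(i)};\Q)$. Put $\Gamma_i=\Gamma/\Gamma^{(i)}$ and $\ovG=\Gamma/\bigcap_i\Gamma^{(i)}$. We say that $\Gamma$ is \textbf{residually rationally solvable} if $\Gamma=\ovG$. This property passes to subgroups and direct products.

Such a group is locally indicable and satisfies the Atiyah conjecture, and $\Q\Gamma$ embeds in the Linnell skew field $\DD(\Gamma)$. We use the following properties; see \cite{JL,Ja} for the first three.
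\begin{itemize}
\item[(D1)] If $B\leq\Gamma$, then $\DD(B)\subset\DD(\Gamma)$. If $B\to\Z$ is an epimorphism with kernel $B'$, then $\DD(B)$ is the Ore field of fractions of the twisted Laurent polynomial ring $\DD(B')[t^{\pm1}]$.
\item[(D2)] A matrix over $\Q\Gamma$ has the same rank over $\DD(\Gamma)$ as over $\DD(\Gamma_i)$, for all large $i$. Consequently each $x\in\DD(\Gamma)$ has an image $x_i\in\DD(\Gamma_i)$ for all large $i$, compatibly with the field operations. If $x\neq0$, then $x_i\neq0$ for all large $i$.
\item[(D3)] Applying a homomorphism $\Gamma\to\Lambda$ of such groups to a matrix cannot increase its rank.
\item[(D4)] There is a \emph{complexity} function from $\DD(\Gamma)$ to a well-ordered set with the following property. Every $x\notin\Q\Gamma$ can be written as $yg$, with $g\in\Gamma$ and $y\in\DD(B)$ for a finitely generated $B\neq1$, in such a way that for every epimorphism $B\to\Z$ all coefficients of the Laurent series of $y$ have smaller complexity than $x$.
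\end{itemize}
The last property is due to Dicks, Herbera and S\'anchez \cite{DHS}, with $B$ the source subgroup of a minimal rational expression for $x$; see also \cite[Sections 3 and 4]{JL}.

\begin{thm}\label{thm:solv}
Let $L$ be a non-split L-space link, and let $\rho\colon\pi=\pi_1(X)\to\Pi$ be as in Proposition~\ref{prop:hier}. Then $\Pi$ and $\pi$ are residually rationally solvable, and $H_*(X;\DD(\Pi))=0$.
\end{thm}

Together with Theorem~\ref{thm:free} and induction on $n$, this gives Corollary~\ref{cor:solv}. The proof shows that the intersection of the rational derived series is rationally perfect, as Linton \cite{Lin} proved for one-relator groups by a different method. It relies on the next lemma, whose proof is postponed to the end of the section.

\begin{lem}\label{lem:integral}
Let $\Gamma$ be residually rationally solvable and $x\in\DD(\Gamma)$. If $x_i\in\Q\Gamma_i$ for all large $i$, then $x\in\Q\Gamma$.
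\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:solv}]
By induction on $n$, the groups $G$ and $\Pi$ are residually rationally solvable.

We show by descending induction that $H_*(N_i,R_-(N_i);\DD(\Pi))=0$. This is clear for the product $N_k$. Let $\psi$ be dual to $S_i$. By parts (2) and (3) of Proposition~\ref{prop:hier}, $\psi$ factors through the image under $\rho$ of the group of each component of $N_{i-1}$. So by (D1) we may replace $\rho$ by $(\rho,\psi)$, with values in $\Pi\times\Z$, without changing the ranks of the boundary maps. Choose a cell structure in which $S_i$ is a subcomplex. The boundary operator of $(N_{i-1},R_-)$ then takes the form $\partial'+t\partial''$. Here $t$ is a generator of $\Z$, the matrices $\partial',\partial''$ do not involve $t$, and $\partial'$ is the boundary operator of $(N_i,R_-)$. As $\partial'$ is acyclic over $\DD(\Pi)$, the operator $\partial'+t\partial''$ is acyclic over $\DD(\Pi)((t))$. This completes the induction. The surface $R_-(X)$ consists of meridional annuli, and meridians are non-trivial in $\Pi$. Therefore $H_*(X;\DD(\Pi))=0$.

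Let $P=\bigcap_i\pi^{(i)}$. It is contained in $\ker\rho$, so it is free by Theorem~\ref{thm:free}. It remains to show that $H_1(P;\Q)=H_1(X;\Q\overline\pi)$ vanishes. Replace $X$ by a homotopy equivalent finite 2-complex. Its boundary map $\partial_2$ is injective over $\DD(\Pi)$. By (D3) and (D2), it is injective over $\DD(\overline\pi)$ and over $\DD(\pi_i)$ for large $i$.

Let $z$ be a 1-cycle over $\Q\overline\pi$. It is a rational combination of loops in $P\subset\pi^{(i+1)}$, so its image $z_i$ is a boundary over $\Q\pi_i$ for every $i$. By (D2), $z=\partial_2x$ for some vector $x$ over $\DD(\overline\pi)$. For large $i$ the vector $x_i$ is the unique solution of $z_i=\partial_2x_i$, so its entries lie in $\Q\pi_i$. By Lemma~\ref{lem:integral} the entries of $x$ lie in $\Q\overline\pi$, and $z$ is a boundary.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:integral}]
Suppose that $x$ is a counterexample of least complexity, and write $x=yg$ with $y\in\DD(B)$ as in (D4). Let $B_i$ be the image of $B$ in $\Gamma_i$. Some $B_i$ is non-trivial and hence maps onto $\Z$. So there is an epimorphism $B\to\Z$ that factors through $B_i$ for all large $i$. Let $B'$ be its kernel.

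Write $y=p^{-1}q$ with $p,q\in\DD(B')[t^{\pm1}]$, and expand $y=\sum_rc_rt^r$. For large $i$ the extreme coefficients of $p$ and $q$ have non-zero images. Thus for each fixed $r$ and all large $i$, the $r$-th Laurent coefficient of $y_i$ is $(c_r)_i$. For large $i$ we also have $y_i\in\Q B_i$, and the top degree of this Laurent polynomial is $\deg q-\deg p$. By (D2), $c_r=0$ for $r>\deg q-\deg p$. Each of the finitely many remaining $c_r$ satisfies the hypothesis of the lemma and has smaller complexity than $x$, so it lies in $\Q\Gamma$. Hence $x\in\Q\Gamma$, a contradiction.
\end{proof}

\section{Ribbon concordances}\label{sec:ribbon}

\subsection{The exterior of the concordance}
Fix a ribbon concordance from $L_0$ to an L-space link $L$. Let $X_0$, $X$ and $W$ be the exteriors of $L_0$, of $L$ and of the concordance, with fundamental groups $\pi^0$, $\pi$ and $\Gamma$. The manifold $W$ is a homology cobordism relative to the boundary. It is obtained from $X_0\times[0,1]$ by attaching $h$ one-handles and $h$ two-handles, and the map $\pi\to\Gamma$ is onto \cite{Go}. The chain complex of $(W,X_0)$ is given by an $h\times h$ matrix $A$ over $\Z\Gamma$ whose augmentation is invertible. Dually, the chain complex of $(W,X)$ is given by the conjugate transpose of $A$.

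\begin{lem}\label{lem:prelim}
\begin{enumerate}
\item $L_0$ is an L-space link with the same $H$-function as $L$.
\item $X_0$ is acyclic over $\DD(\ovG)$ if and only if $X$ is.
\item If $L_0$ is non-split, then $\pi^0\to\ovG$ is injective and $L$ is non-split.
\end{enumerate}
\end{lem}
\begin{proof}
Surgery along the concordance gives a ribbon integral homology cobordism from each surgery on $L_0$ to the corresponding surgery on $L$. Such a cobordism induces an injection on $\widehat{\mathit{HF}}$ \cite{DLVW}, so $L_0$ is an L-space link. The $H$-functions agree because the links are concordant.

By (D3), applied to the map to the trivial group, $A$ is non-singular over $\DD(\ovG)$ and over each $\DD(\Gamma_i)$. So both $(W,X_0)$ and $(W,X)$ are acyclic over $\DD(\ovG)$, which gives (2).

For (3) we argue as in \cite{CH}. We have $H_2(W,X_0;\Q\Gamma_i)=0$, so $H_1(X_0;\Q\Gamma_i)$ injects into $H_1(W;\Q\Gamma_i)$. If $\pi^0_i\to\Gamma_i$ is injective, then $H_1((\pi^0)^{(i)};\Q)$ is a summand of $H_1(X_0;\Q\Gamma_i)$, and it follows that $\pi^0_{i+1}\to\Gamma_{i+1}$ is injective. By induction and Theorem~\ref{thm:solv}, $\pi^0$ embeds in $\ovG$. Theorem~\ref{thm:solv}, (D3) and (D1) now show that $X_0$ is acyclic over $\DD(\ovG)$, and hence so is $X$. The exterior of a split link has $S^2$ as a wedge summand up to homotopy, so it is never acyclic.
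\end{proof}

\subsection{Non-split links}

\begin{thm}\label{thm:nonsplit}
If $L$ is non-split, then $\pi^0\to\Gamma$ and $\pi\to\Gamma$ are isomorphisms, and $L_0$ is isotopic to $L$.
\end{thm}

We argue by induction on $n$. Let $I$, $L'$, $G$ and $\Pi=G\times\Z^I$ be as in Proposition~\ref{prop:hier}, and let $t_j$ ($j\in I$) be the generators of $\Z^I$. Deleting the annuli indexed by $I$ leaves a ribbon concordance from a sublink $L_0'$ to $L'$, with exterior $W'\supset W$. The link $L'$ is empty or non-split. So by induction the groups of both $L_0'$ and $L'$ map isomorphically to $\pi_1(W')$, which we identify with $G$. Consequently $\rho$ factors through an epimorphism $\Gamma\to\Pi$. By Theorem~\ref{thm:solv} it factors further through $\ovG$.

Let $A(t)$ be the image of $A$ over $\Z\Pi=\Z G[t_j^{\pm1}]$. The cobordism $W'$ is built from the same handles as $W$. Hence $A(1)$ presents the first homology, with $\Z G$ coefficients, of $W'$ relative to the exterior of $L_0'$. This group is zero, so
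\begin{equation}\label{eq:one}
A(1)\ \text{ is invertible over }\ \Z G .
\end{equation}

The exterior $X$ is acyclic over $\DD(\Pi)$, hence over $\DD(\ovG)$. By Lemma~\ref{lem:prelim}(2) so is $X_0$. Thus $L_0$ is non-split, and $\pi^0$ embeds in $\ovG$. The main step is the following.

\begin{lem}\label{lem:invert}
If $L$ is not the unknot, then $A(t)$ is invertible over $\Q\Pi$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:nonsplit}]
We first show that $\pi\to\Gamma$ is injective. For the unknot this is clear. Otherwise, Lemma~\ref{lem:invert} and duality give $H_*(W,X;\Q\Pi)=0$. Hence the map from $\ker\rho$ to $\ker(\Gamma\to\Pi)$ is an isomorphism on $H_1(\,\cdot\,;\Q)$ and is onto on $H_2(\,\cdot\,;\Q)$. By the rational form of Stallings' theorem \cite{St}, its kernel lies in every term of the rational lower central series of $\ker\rho$. The group $\ker\rho$ is free by Theorem~\ref{thm:free}, so this kernel is trivial. Thus $\pi\to\Gamma$ is injective, and therefore an isomorphism.

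Since $X$ is aspherical, there is a retraction $W\to X$ that is the projection on the side boundary $\partial X\times[0,1]$. It restricts to a map $X_0\to X$ which is a homeomorphism on the boundary and preserves meridians and longitudes. This map has degree one, so it is onto on fundamental groups. It is also injective on fundamental groups, because $\pi^0$ embeds in $\ovG$. So $\pi^0\to\Gamma$ is an isomorphism. By Waldhausen's theorem \cite{Wa}, the map $X_0\to X$ is homotopic relative to the boundary to a homeomorphism. This homeomorphism extends to an orientation-preserving homeomorphism of $S^3$ taking $L_0$ to $L$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:invert}]
By Lemma~\ref{lem:top} and Lemma~\ref{lem:prelim}(1), $L_0$ is not the unknot either, and each $a_j$ has the same Thurston norm in $X_0$ and in $X$. Fix $j\in I$ and denote this norm by $x$. For $\Lambda=\ovG$ or $\Lambda=\Pi$, let $\mathbb{K}_\Lambda$ be the Linnell field of the kernel of $a_j\colon\Lambda\to\Z$. Let $d(\Lambda)$ be the dimension over $\mathbb{K}_\Lambda$ of the cokernel of $A$ over $\mathbb{K}_\Lambda[t_j^{\pm1}]$. Both numbers are finite, since $A$ is non-singular over $\DD(\ovG)$ and, by \eqref{eq:one}, over $\DD(\Pi)$.

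\emph{Step 1: $d(\ovG)=0$.} Take homology with coefficients in $\mathbb{K}_{\ovG}[t_j^{\pm1}]$. Friedl and L\"uck \cite[Theorems 0.2 and 4.1]{FL} show that $\dim H_1$ of an irreducible link exterior with non-cyclic image is at most the Thurston norm whenever the exterior is acyclic over the Linnell field. They also show that equality holds when the link group embeds in the coefficient group. Hence $\dim H_1(X)\leq x=\dim H_1(X_0)$. The map $H_1(X)\to H_1(W)$ is onto, and there is an exact sequence
\[0\longrightarrow H_1(X_0)\longrightarrow H_1(W)\longrightarrow\operatorname{coker}A\longrightarrow H_0(X_0)=0 .\]
Therefore $x+d(\ovG)\leq x$.

\emph{Step 2: $d(\Pi)=0$.} Multiply $A$ by a power of $t_j$, so that it becomes a polynomial in $t_j$ of degree at most $m$. Let $\delta_+(\Lambda)$ be the length of the cokernel of $A$ over $\mathbb{K}_\Lambda[[t_j]]$. Let $\delta_-(\Lambda)$ be the length of the cokernel of $t_j^{-m}A$ over $\mathbb{K}_\Lambda[[t_j^{-1}]]$. The Dieudonn\'e determinant of $A$ has lowest degree $\delta_+$ and highest degree $hm-\delta_-$, so
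\[d(\Lambda)=hm-\delta_+(\Lambda)-\delta_-(\Lambda).\]
Reducing modulo a high power of $t_j^{\pm1}$ expresses $\delta_\pm(\Lambda)$ as the corank of a block Toeplitz matrix over the group ring of $\ker a_j$. The matrix for $\Pi$ is the image of the matrix for $\ovG$. By (D3), $\delta_\pm(\Pi)\geq\delta_\pm(\ovG)$. Hence $d(\Pi)\leq d(\ovG)=0$.

\emph{Step 3.} By Step 2, for each $j\in I$ the entries of $A(t)^{-1}$ are Laurent polynomials in $t_j$ over $\mathbb{K}_\Pi$. The variables $t_j$ are central. So for large $M$, the matrix $E=\big(\prod_{j\in I}t_j\big)^MA(t)^{-1}$ is annihilated by $(\partial/\partial t_j)^{2M+1}$ for every $j\in I$.

Embed $\DD(\Pi)$ in the field of iterated Laurent series over $\DD(G)$ in the variables $t_j-1$. This embedding respects the derivations. By \eqref{eq:one}, the entries of $E$ are power series in the $t_j-1$ with coefficients in $\Q G$. Their degree in each variable is at most $2M$, so they are polynomials over $\Q G$. Thus $A(t)^{-1}$ has entries in $\Q\Pi$.
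\end{proof}

\subsection{Split links}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $L$ as a split union of non-split links $L^1,\dots,L^r$, each of which is an L-space link. Let $L_0^i$ be the sublink of $L_0$ corresponding to $L^i$. By Theorem~\ref{thm:nonsplit}, $L_0^i$ is isotopic to $L^i$.

Apply Lemma~\ref{lem:prelim}(3) to the restriction of the concordance to a non-split piece of $L_0$. The corresponding sublink of $L$ is non-split, so it lies in a single $L^i$. Hence $L_0$ is the split union of $L_0^1,\dots,L_0^r$, and it is isotopic to $L$.
\end{proof}

\begin{rem}
The ribbon condition was used only through the handle decomposition of $W$. So Theorem~\ref{thm:main} holds for every smooth concordance whose exterior is built from $X_0\times[0,1]$ with handles of index one and two.
\end{rem}

\begin{rem}
If $k=1$ in the proof of Proposition~\ref{prop:hier}, then $X$ decomposes to a product along a single surface and the commutator subgroup of $\pi$ is free. We do not know whether this can always be arranged. In particular, we do not claim that the exterior of every non-split L-space link fibers over the circle.
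\end{rem}

\end{document}
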